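\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{question}{Question}[section]
\newtheorem{example}{Example}[section]

\def\E{\operatorname{E}}
\def\F{\operatorname{F}}
\def\G{\operatorname{G}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\PGL{\operatorname{PGL}}
\def\O{\operatorname{O}}
\def\SO{\operatorname{SO}}
\def\Sp{\operatorname{Sp}}
\def\PSp{\operatorname{PSp}}
\def\PGSp{\operatorname{PGSp}}
\def\PGSO{\operatorname{PGSO}}
\def\Spin{\operatorname{Spin}}
\def\SU{\operatorname{SU}}
\def\Ind{\operatorname{Ind}}
\def\diag{\operatorname{diag}}
\def\der{\operatorname{der}}
\def\bC{\mathbb{C}}
\def\bZ{\mathbb{Z}}
\def\bF{\mathbb{F}}

\begin{document}

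\title{Split groups which satisfy the local converse theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Local converse theorem, Langlands parameter, $\gamma$-factor, element-conjugacy.}
\subjclass[2020]{11S37, 22E50.}

\begin{abstract}
We study when the Langlands parameters of a split reductive group over a non-archimedean local field are determined by
their twisted $\gamma$-factors. For groups with connected center we show that this happens exactly when the simple factors
of the dual group are among $\SL_n$, $\Sp_{2n}$, $\G_2$. The answer is the same over every field, and the same for tempered
and for supercuspidal parameters. For arbitrary split groups we obtain a classification up to an isogeny of odd degree in
type $A$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field of any characteristic, whose residue field has order $q$ and characteristic $p$.
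Let $G$ be a split connected reductive group over $F$, with complex dual group $\hat G$. By a \emph{parameter} we mean a
tempered Langlands parameter, that is, a continuous homomorphism $\phi:W_F\times\SU(2)\to\hat G$ with relatively compact
image. It is \emph{supercuspidal} if it is trivial on $\SU(2)$ and its centralizer is finite modulo $Z(\hat G)$. Fix a
nontrivial additive character $\psi$ of $F$. Two parameters $\phi,\phi'$ are \emph{$\gamma$-equivalent} if
\[\gamma(s,(r\circ\phi)\otimes\tau,\psi)=\gamma(s,(r\circ\phi')\otimes\tau,\psi)\]
for all algebraic representations $r$ of $\hat G$ and all irreducible representations $\tau$ of $W_F$. We say that $G$
\emph{satisfies the converse theorem} over $F$ if $\gamma$-equivalent parameters are always conjugate under $\hat G$.

Converse theorems are what makes the local Langlands correspondence unique for $\GL_n$ (Henniart \cite{He1}, \cite{He2}) and
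for generic representations of $\SO_{2n+1}$ (Jiang--Soudry \cite{JS}). The problem is to decide for which other groups they
hold. Following Larsen \cite{La} and Yu \cite{Yu}, call a complex semisimple group \emph{acceptable} if it is a direct product
of groups from the list
\[\SL_n,\quad \Sp_{2n},\quad \SO_{2n+1},\quad \G_2,\quad \SO_4.\]
Matringe \cite{Ma} proved the converse theorem when $\hat G_{\der}$ is acceptable, and showed that it fails for $\SO_{2n}$
($n\geq 3$) over certain fields. Adrian--Stevens \cite{AS} give further examples for even orthogonal groups, and
Chenevier--Gan \cite{CG} analyze the case $\hat G=\Spin_7$. We know of no earlier result for $\F_4$, $\E_6$, $\E_7$, $\E_8$.
In the following theorem, part (i) is Matringe's and part (ii) is new.

\begin{theorem}\label{T1}
Let $G$ be a split connected reductive group over $F$.
\begin{itemize}
\item[(i)] If $\hat G_{\der}$ is acceptable, then $G$ satisfies the converse theorem over $F$.
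\item[(ii)] If $G$ satisfies the converse theorem over $F$, then $\hat G_{\der}$ is the quotient of an acceptable group by a
central subgroup of order prime to $p(q-1)$.
\end{itemize}
\end{theorem}

Since $p(q-1)$ is always even, the central subgroup in (ii) has odd order. It is therefore trivial in most cases.

\begin{corollary}\label{C1}
Suppose that $G$ has no simple factor of type $A_n$ with $n\geq 2$, or that every odd prime dividing $|\pi_1(\hat G_{\der})|$
divides $p(q-1)$. Then $G$ satisfies the converse theorem over $F$ if and only if $\hat G_{\der}$ is acceptable. For
arbitrary $G$, the converse theorem holds over all finite extensions of $F$ if and only if $\hat G_{\der}$ is acceptable.
\end{corollary}

One might hope to save the converse theorem by restricting it to supercuspidal parameters. Our second theorem rules this out
for groups with connected center, that is, those for which $\hat G_{\der}$ is simply connected.

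\begin{theorem}\label{T2}
Let $G$ be a split connected reductive group over $F$ with connected center. The following are equivalent:
\begin{itemize}
\item[(a)] every simple factor of $\hat G_{\der}$ is $\SL_n$, $\Sp_{2n}$ or $\G_2$;
\item[(b)] $G$ satisfies the converse theorem over $F$;
\item[(c)] $\gamma$-equivalent supercuspidal parameters of $G$ are conjugate.
\end{itemize}
\end{theorem}

Thus over every $F$, each of the adjoint groups $\PGSp_{2n}$ ($n\geq3$), $\PGSO_{2n}$ ($n\geq4$), $\F_4$, $\E_6$, $\E_7$, $\E_8$
has two distinct supercuspidal parameters with the same twisted local factors. These factors cannot characterize a local
Langlands correspondence for such a group. In good odd residual characteristic our parameters belong to known $L$-packets
(Corollary \ref{C2}). The groups left undecided by Theorem \ref{T1} are discussed in Section \ref{S:A}.

The proof rests on an idea of Yu \cite[Lemma 2.3]{Yu}. To carry a counterexample from a centralizer $Z_H(A)$ to $H$, he replaces
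the source group $\Gamma$ by $\Gamma\times A$, which forces any conjugating element into $Z_H(A)$. This reduces his
classification to a few small groups. We are not free to change the source group $W_F$. Moreover, the centralizer of a
supercuspidal parameter is too small to contain a useful $A$. So we place $A$ inside the image of $W_F$, in two ways. Placing it
in the image of Frobenius reduces the problem to Levi subgroups. Placing it in the image of wild inertia, where it is
normalized rather than centralized, reduces the problem to the cohomology of a maximal torus, and produces supercuspidal
parameters. We then need small examples which exist over every $F$. Those of \cite{Yu} do not suffice: for instance
$(\bZ/4)^2$ is not a Galois group over $F$ when $q\equiv3\pmod 4$.

The cohomology classes we use are those which vanish on all cyclic subgroups. Such classes are familiar from the arithmetic of
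tori \cite{CS}, and for subgroups of Weyl groups they were used to study rationality questions in \cite{CK} and \cite{LPR}.
Global parameters of $\SL_n$ induced from tori were studied from a related point of view by Lapid \cite{Lap}.

\smallskip

\noindent{\it Notation and conventions.} Write $\Gamma_F$ for the absolute Galois group, $\varpi$ for a uniformizer, and
$I_F\supset P_F$ for the inertia and wild inertia groups. Characters of $F^\times$ are identified with characters of $W_F$.
Let $\nu$ be an unramified character of order $4$, put $\omega=\nu^2$, and let $F_2$ be the unramified quadratic extension
of $F$. The groups $(\bZ/2)^2$ and $\bZ/2\times\bZ/4$ are quotients of $F^\times$. So is $(\bZ/\ell)^2$, for every prime
$\ell$ dividing $p(q-1)$.

The letter $H$ denotes a connected complex reductive group, with maximal torus $T$ and Weyl group $W$. Two homomorphisms into
$H$ are \emph{element-conjugate} if their values at each element are conjugate in $H$. A \emph{bad pair} in $H$ is a pair of
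continuous homomorphisms $\Gamma_F\to H$ with finite image which are element-conjugate but not conjugate. We regard them as
parameters trivial on $\SU(2)$.

If a finite group $\Omega$ acts on $T$, a cocycle $z:\Omega\to T$ is \emph{locally trivial} if for each $g\in\Omega$ there is
$t\in T$ with $z(g)=g(t)t^{-1}$. Equivalently, its class vanishes on every cyclic subgroup.

\section{A classification for tempered parameters}

\subsection{Reductions}

The first lemma is standard (cf. \cite{He2}, \cite{Ma}).

\begin{lemma}\label{L:gamma}
Two parameters are $\gamma$-equivalent if and only if they are element-conjugate.
\end{lemma}

\begin{proof}
Characters of algebraic representations separate the semisimple classes of $\hat G$. So $\phi$ and $\phi'$ are element-conjugate
if and only if $r\circ\phi\cong r\circ\phi'$ for all $r$, and this implies $\gamma$-equivalence.

Conversely, put $\rho=r\circ\phi$ and let $\tau$ be irreducible and unitary. The poles of $L(s,\rho\otimes\tau^\vee)$ have real
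part $\leq0$, and those of $L(1-s,\rho^\vee\otimes\tau)$ have real part $\geq1$. Hence the order of vanishing of
$\gamma(s,\rho\otimes\tau^\vee,\psi)$ at $s=-(k-1)/2$ is the multiplicity of $\tau\otimes S_k$ in $\rho$, where $S_k$ is the
irreducible representation of $\SU(2)$ of dimension $k$. Thus the $\gamma$-factors determine $\rho$.
\end{proof}

The next two lemmas are our substitutes for \cite[Lemma 2.3]{Yu}.

\begin{lemma}\label{L:Levi}
Let $M$ be a Levi subgroup of $\hat G$, possibly equal to $\hat G$. If there is a bad pair in $M_{\der}$, then $G$ does not
satisfy the converse theorem over $F$.
\end{lemma}

\begin{proof}
Let $(\phi,\phi')$ be the pair and put $A=Z(M)^0$. As $M=A\cdot M_{\der}$, the pair is not conjugate in $M$. Choose $a$ in the
maximal compact subgroup of $A$ which generates a Zariski dense subgroup of $A$. Let $v:W_F\to\bZ$ be the valuation, and put
\[\phi_a(w)=\phi(w)a^{v(w)},\qquad \phi'_a(w)=\phi'(w)a^{v(w)}.\]
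These are element-conjugate parameters. Suppose that $g\in\hat G$ conjugates $\phi_a$ to $\phi'_a$. There is
$w\in\ker\phi\cap\ker\phi'$ with $v(w)\neq0$, so $g$ commutes with $a^{v(w)}$. This element also generates a dense subgroup of
$A$. Hence $g\in Z_{\hat G}(A)=M$, and $g$ conjugates $\phi$ to $\phi'$. This is a contradiction, and Lemma \ref{L:gamma}
finishes the proof.
\end{proof}

\begin{lemma}\label{L:torus}
Let $E/F$ be a finite Galois extension with group $\Omega$, and let $\Omega\to W$ be a homomorphism.
\begin{itemize}
\item[(i)] The map $\Gamma_F\to W$ lifts to a continuous homomorphism $\phi:\Gamma_F\to N_H(T)$ with finite image such that
$Z_H(\phi(P_E))=T$. The centralizer of $\phi$ is $T^\Omega$.
\item[(ii)] If $z:\Omega\to T$ is a locally trivial cocycle which is not a coboundary, then $(\phi,z\phi)$ is a bad pair in $H$.
Both members are supercuspidal if $T^\Omega$ is finite.
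\end{itemize}
\end{lemma}

\begin{proof}
(i) Give $T$ the discrete topology and put $X=X_*(T)$. The obstruction to a lift lies in
\[H^2(\Gamma_F,T)=H^2(\Gamma_F,X\otimes\mathbb{Q}/\bZ)=H^3(\Gamma_F,X).\]
This group is zero, because $\Gamma_F$ has strict cohomological dimension $2$ \cite[\S7.2]{NSW}. So there is a lift $\phi_0$
with finite image.

Let $y\in\mathcal O_E$ generate a normal basis of $E/F$, and put $x=1+\varpi^ky$. For large $k$ the conjugates of $x$ are
$\bZ_p$-independent in $1+\mathfrak p_E$. Indeed, they lie in a torsion-free subgroup, so in a nontrivial relation
$\prod_g g(x)^{a_g}=1$ we may assume that some $a_g$ is a unit. The relation gives $\sum_g a_g\,g(y)\in\varpi^k\mathcal O_E$,
which is impossible for large $k$.

View $x$ in $\Gamma_E^{\rm ab}$ by class field theory, and lift it to $\tilde x\in P_E$. Note that $\phi_0(\tilde x)\in T$. The
elements of $T$ whose centralizer is $T$ form a nonempty open set, and the elements of $p$-power order are Zariski dense. So we
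can choose $t\in T$ of $p$-power order with $Z_H(t\phi_0(\tilde x))=T$. By the independence just proved, there is a continuous
homomorphism $\xi:\Gamma_E\to T$ with $\xi(x)=t$ and $\xi(g(x))=1$ for $1\neq g\in\Omega$. Let $u$ be a cocycle of $\Gamma_F$
representing the corestriction of $\xi$. Then
\[u(\tilde x)=\prod_{g\in\Omega}g\bigl(\xi(g^{-1}(x))\bigr)=t.\]
Hence $\phi=u\phi_0$ is a lift with $Z_H(\phi(P_E))=T$. Its centralizer lies in $T$, and so equals $T^\Omega$.

(ii) Let $w\in\Gamma_F$ have image $g\in\Omega$, and write $z(g)=g(t)t^{-1}$. Then $z(g)\phi(w)=t^{-1}\phi(w)t$. So $\phi$ and
$z\phi$ are element-conjugate. They agree on $P_E$. An element conjugating one to the other therefore lies in
$Z_H(\phi(P_E))=T$, and exhibits $z$ as a coboundary. Thus they are not conjugate. Both have centralizer $T^\Omega$.
\end{proof}

\subsection{Groups which satisfy the converse theorem}

We recall the argument for Theorem \ref{T1}(i).

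\begin{proposition}[Matringe, \cite{Ma}]\label{P:positive}
If $\hat G_{\der}$ is acceptable, then $G$ satisfies the converse theorem over $F$.
\end{proposition}

\begin{proof}
Let $\phi,\phi'$ be $\gamma$-equivalent. After conjugation both take values in a maximal compact subgroup $K$ of $\hat G$.
Elements of $K$ which are conjugate in $\hat G$ are conjugate in $K$, so by Lemma \ref{L:gamma} the two maps are
element-conjugate in $K$. The group $K_{\der}$ is a direct product of copies of $\SU(n)$, $\Sp(n)$, $\SO(2n+1)$, $\G_2$,
$\SO(4)$. For such $K$, element-conjugate homomorphisms from any group to $K$ are conjugate \cite[Theorem 1.1]{Yu}.
\end{proof}

\subsection{Examples of bad pairs}

The first five examples exist over every $F$. The first one is modelled on \cite[Example 2.2]{Yu}.

\begin{example}\label{E:roots}
Let $\beta_1,\dots,\beta_r$ be pairwise orthogonal roots of $H$. For $x\in\bF_2^r$ put
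$\epsilon(x)=\prod_i\beta_i^\vee(-1)^{x_i}$, and let $R=\ker\epsilon$. Let $\{1,\dots,r\}=B_1\sqcup B_2\sqcup B_3$ be a partition.
Suppose that $R$ is not spanned by those of its elements which vanish on at least one block $B_j$. Then there is a bad pair
in $H$, which is supercuspidal if $r=\dim T$.

The hypothesis holds, for any three nonempty blocks, if $r\geq3$ and $R=\langle(1,\dots,1)\rangle$.
\end{example}

\begin{proof}
Put $g_j=\prod_{i\notin B_j}s_{\beta_i}$. Then $\Omega=\{1,g_1,g_2,g_3\}\cong(\bZ/2)^2$ is a Galois group over $F$, and it fixes
the image of $\epsilon$. For $x\in\bF_2^r$ write $x=x^1+x^2+x^3$ with $x^j$ supported on $B_j$. Choose $c\in R$ outside the span
in the statement, and put
\[z(g_1)=\epsilon(c^2),\qquad z(g_2)=\epsilon(c^3),\qquad z(g_3)=\epsilon(c^1).\]
Since $\epsilon(c)=1$, this is a homomorphism, hence a cocycle. The element $g_1$ inverts $\beta_i^\vee$ for $i\in B_2$. So
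$z(g_1)=g_1(t)t^{-1}$ for $t=\prod\beta_i^\vee(\sqrt{-1})$, the product being over the support of $c^2$. The same applies to $g_2$
and $g_3$. Thus $z$ is locally trivial.

Suppose that $z$ is the coboundary of $t\in T$. Then
\[z(g_j)=\prod_{i\notin B_j}\beta_i^\vee\bigl(\beta_i(t)^{-1}\bigr)\qquad(j=1,2,3).\]
Each $\beta_i$ is trivial on the image of $\epsilon$. Applying it to these equations gives $\beta_i(t)^2=1$, say
$\beta_i(t)=(-1)^{x_i}$. The equations now say that
\[x^2+x^3+c^2,\qquad x^3+x^1+c^3,\qquad x^1+x^2+c^1\]
lie in $R$. Each of these vectors vanishes on a block, and their sum is $c$. This contradicts the choice of $c$, so Lemma
\ref{L:torus} applies. Finally, each $\beta_i$ is inverted by some $g_j$, so $T^\Omega$ is finite when $r=\dim T$.
\end{proof}

\begin{example}\label{E:spin}
There is a supercuspidal bad pair in $\Spin_N$ for every $N\geq7$, and in $\F_4$.
\end{example}

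\begin{proof}
Put $n=\lfloor N/2\rfloor$. We write $T=\bC^n/X$ additively, where $X$ consists of the integer vectors with even coordinate sum.
The group $W$ consists of the signed permutations, with an even number of sign changes if $N$ is even. The integer vectors with
odd sum define a $W$-fixed element $\delta\in T$ of order $2$.

Let $\Omega=\langle a\rangle\times\langle b\rangle\cong\bZ/2\times\bZ/4$. Divide the coordinates into blocks of the following
types.
\[\begin{array}{llll}
\text{I}:&\text{one coordinate},&a=1,&b=-1;\\
\text{II}:&\text{two coordinates},&a=-1,&b(x,y)=(y,x);\\
\text{III}:&\text{two coordinates},&a=1,&b(x,y)=(-y,x).
\end{array}\]
If $n$ is even, take two blocks of type I. If $n$ and $N$ are odd, take one block of type I. If $n$ is odd and $N$ is even, take one
block of type I and one of type III. Fill the remaining coordinates with blocks of type II. There is at least one of these, since
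$N\geq7$. This defines a homomorphism $\Omega\to W$ with $T^\Omega$ finite.

Put $z(a^ib^j)=i\delta$. The element $g=ab^j$ sends some coordinate vector $e$ to $-e$. This happens in a block of type I if $j$
is odd, and in a block of type II if $j$ is even. Then $(g-1)(e/2)=\delta$ in $T$. So $z$ is locally trivial.

Suppose that $z$ is the coboundary of $t\in\bC^n$. Then $(a-1)t$ and $(b-1)t$ are integer vectors, and the first has odd sum. If
$(x,y)$ is the component of $t$ in a block of type II, then $2x$ and $x-y$ are integers, so $2x+2y$ is even. On the other blocks
$a$ is trivial. Hence $(a-1)t$ has even sum, a contradiction. Now apply Lemma \ref{L:torus}.

The group $\F_4$ contains $\Spin_9$ and has the same maximal torus. So the same $\Omega$ and $z$ serve for $\F_4$.
\end{proof}

The next class is the one behind the failure of the Hasse norm principle for biquadratic extensions.

\begin{example}\label{E:PGL4}
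There is a bad pair in $\PGL_4$.
\end{example}

\begin{proof}
Let $\Omega=(\bZ/2)^2\subset S_4$ act regularly, so that $T=(\bC^\times)^\Omega/\bC^\times$. The middle term is cohomologically
trivial, hence $H^1(\Omega',T)\cong H^2(\Omega',\bC^\times)$ for each subgroup $\Omega'$. This group has order $2$ for
$\Omega'=\Omega$, and vanishes for cyclic $\Omega'$. Apply Lemma \ref{L:torus}.
\end{proof}

The following example uses the same mechanism as Weidner's \cite{We}, with a representation that is available over every $F$.

\begin{example}\label{E:SO6}
There is a bad pair in $\SO_6\cong\SL_4/\mu_2$.
\end{example}

\begin{proof}
Let $\chi$ be a character of $F_2^\times/F^\times$ with $\chi^2\neq1$. Then $\tau=\Ind_{F_2/F}\chi$ is irreducible, takes values in
$\O_2$, and has determinant $\omega$. Put
\[\phi=(\nu\oplus\nu^{-1})\oplus\tau\oplus\tau:\Gamma_F\longrightarrow\SO_6,\]
and let $\phi'$ be its conjugate by an element of $\O_6$ of determinant $-1$.

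If $\omega(w)=1$ then $\nu(w)=\pm1$, and if $\omega(w)=-1$ then $\tau(w)$ is a reflection. So $\phi(w)$ always has an eigenvalue
$\pm1$, and therefore commutes with a reflection. Hence $\phi$ and $\phi'$ are element-conjugate in $\SO_6$.

The centralizer of $\phi$ in $\O_6$ is $\SO_2\times\O_2$, where $\O_2$ acts on the multiplicity space of $\tau$. As $\dim\tau=2$,
this centralizer lies in $\SO_6$. So $\phi$ and $\phi'$ are not conjugate in $\SO_6$.
\end{proof}

\begin{example}\label{E:tensor}
There is a bad pair in $H=\SL_2^3/\langle(-1,-1,1),(1,-1,-1)\rangle$.
\end{example}

\begin{proof}
We identify $H$ with the group of tensor products $h_1\otimes h_2\otimes h_3$, where $h_i\in\GL_2$ and $\prod\det h_i=1$. Let $\eta$
be a ramified quadratic character of $F^\times$. Extend it to a character $\theta$ of $F_2^\times$ of finite order. After
multiplying by a character of $F_2^\times/F^\times$, we may assume that $(\theta/\theta^\sigma)^2\neq1$, where $\sigma$ generates the
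Galois group of $F_2/F$. Put
\[\tau_1=\Ind_{F_2/F}\theta,\qquad\tau_2=1\oplus\nu,\qquad\tau_3=1\oplus\nu\eta.\]
The product of the determinants is $\omega\eta\cdot\nu\cdot\nu\eta=1$. So $\phi=\tau_1\otimes\tau_2\otimes\tau_3$ and
$\phi'=\eta\phi$ take values in $H$.

Suppose that $\eta(w)=-1$. If $\omega(w)=-1$, then $\tau_1(w)$ has trace zero. If $\omega(w)=1$, then one of $\nu(w)$, $\nu\eta(w)$ is
$-1$, so $\tau_2(w)$ or $\tau_3(w)$ has trace zero. A matrix in $\GL_2$ of trace zero is $\SL_2$-conjugate to its negative. Hence
$\phi$ and $\phi'$ are element-conjugate.

If they were conjugate, there would be characters $\kappa_i$ with $\tau_i\otimes\kappa_i\cong\tau_i$ and
$\kappa_1\kappa_2\kappa_3=\eta$. Since $\nu$ and $\nu\eta$ have order $4$, we get $\kappa_2=\kappa_3=1$. The character $\kappa_1$ has
trivial square and restricts to $1$ or $\theta^\sigma/\theta$ on $W_{F_2}$. So $\kappa_1\in\{1,\omega\}$, which is impossible as
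$\eta$ is ramified.
\end{proof}

The last example is that of Blasius \cite{Bl}, in the form given in \cite[Example 2.7]{Yu}.

\begin{example}\label{E:odd}
Let $\ell$ be an odd prime dividing $p(q-1)$, and let $\zeta$ be a primitive $\ell$-th root of unity. Let
$c=(\zeta^{s_1},\dots,\zeta^{s_k})\in\SL_\ell^k$, where $k\geq1$ and no $s_i$ is divisible by $\ell$. Then there is a bad pair in
$\SL_\ell^k/\langle c\rangle$.
\end{example}

\begin{proof}
Let $A=\diag(1,\zeta,\dots,\zeta^{\ell-1})$, and let $B$ be the cyclic permutation matrix with $[A,B]=\zeta$. The group
$(\bZ/\ell)^2$ is a quotient of $\Gamma_F$. Define $\phi_\pm$ on it by sending the two generators to the classes of $(A,\dots,A)$ and
$(B^{\pm s_1},\dots,B^{\pm s_k})$. For $(i,j)\not\equiv(0,0)$ the matrix $A^iB^j$ is conjugate to $A$, so $\phi_+$ and $\phi_-$ are
element-conjugate. The commutator of lifts of the two generators is $c^{\pm1}$, and it is invariant under conjugation. As
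$c\neq c^{-1}$, the two maps are not conjugate.
\end{proof}

\subsection{Proof of the main theorem}

The case analysis below follows that of \cite[\S2.4]{Yu}.

\begin{proof}[Proof of Theorem \ref{T1}]
Part (i) is Proposition \ref{P:positive}. For (ii), assume that $G$ satisfies the converse theorem. By Lemma \ref{L:Levi}, there is
no bad pair in the derived subgroup of any Levi subgroup of $\hat G$. This applies in particular to any product of simple factors
of $\hat G_{\der}$.

\emph{The simple factors.} By Example \ref{E:spin}, no factor is $\F_4$ or $\Spin_N$ with $N\geq7$. A factor of type $D_n$
($n\geq4$) or $E_n$ has a Levi subgroup of type $D_4$, whose derived subgroup is $\Spin_8/C_0$ for some central $C_0$. Example
\ref{E:spin} shows that $C_0\neq1$. Each central involution of $\Spin_8$ is the element $-1$ of the derived subgroup $\SL_4$ of some
Levi subgroup of type $A_3$. So some Levi subgroup of $\hat G$ has derived subgroup $\SL_4/\mu_2$ or $\PGL_4$, contrary to Examples
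\ref{E:SO6} and \ref{E:PGL4}. Hence every factor has type $A$ or $C$, or is $\SO_{2n+1}$ or $\G_2$.

The factors $\SO_{2n+1}$ (including $\SO_3$ and $\SO_5$) and $\G_2$ have trivial center, so they are direct factors. Setting them
aside, we are left with
\[H=(H_1\times\dots\times H_t)/C,\]
where each $H_i$ is $\SL_{n_i}$ or $\Sp_{n_i}$ and $C$ is central. Moreover $C$ does not contain the element $-1$ of a factor $\SL_2$
or $\Sp_4$.

Call $c\in C$ \emph{minimal} if it has prime order $\ell$ and its support $S=\{i:c_i\neq1\}$ is minimal among the elements of $C$ of
order $\ell$. Every element of $C[\ell]$ supported in $S$ is then a power of $c$. The minimal elements of order $\ell$ generate
$C[\ell]$.

\emph{Odd primes.} Suppose that an odd prime $\ell$ divides both $|C|$ and $p(q-1)$, and let $c$ be minimal of order $\ell$. For
$i\in S$ we have $H_i=\SL_{n_i}$ with $\ell\mid n_i$. Take the Levi subgroup with diagonal blocks of size $\ell$ in these factors, and
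the maximal torus in the others. Its derived subgroup is $\SL_\ell^k/\langle c\rangle$, where $k=\sum_{i\in S}n_i/\ell$. This
contradicts Example \ref{E:odd}. So the odd part of $|C|$ is prime to $p(q-1)$.

\emph{The prime $2$.} Let $c$ be minimal of order $2$, and put $r=\sum_{i\in S}n_i/2$. For $i\in S$, the group $H_i$ contains the
standard subgroup $\SL_2^{n_i/2}$. Together these give $r$ orthogonal roots of $H$. By minimality, the group $R$ of Example
\ref{E:roots} is $\langle(1,\dots,1)\rangle$. Hence $r\leq2$.

We have excluded the cases where $S$ consists of a single $\SL_2$ or $\Sp_4$. If $S$ consists of a single $\SL_4$, then $H$ has a
factor $\SL_4/\mu_2$ or $\PGL_4$, which is also excluded. So $c$ is the element $(-1,-1)$ of a pair of factors $\SL_2$.

It follows that $C[2]$ is supported on the factors $\SL_2$. Then $C$ has no element of order $4$, since the square of such an element
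is trivial on these factors. If two distinct pairs overlapped, their three factors would generate the group of Example
\ref{E:tensor}. So the pairs are disjoint, and $(H_1\times\dots\times H_t)/C[2]$ is a direct product of groups $\SL_n$, $\Sp_{2n}$,
$\SO_4$. The group $H$ is its quotient by the odd part of $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The central subgroup in Theorem \ref{T1}(ii) has odd order, and its order divides $|\pi_1(\hat G_{\der})|$. Under the first hypothesis
it lies in a $2$-group, so it is trivial. Under the second hypothesis it is trivial because its order is prime to $p(q-1)$. For any
$G$, the second hypothesis holds over a suitable unramified extension of $F$.
\end{proof}

\section{Supercuspidal parameters}

Example \ref{E:spin} already gives supercuspidal pairs in $\Spin_N$ and $\F_4$. We now treat the other exceptional groups.

\begin{example}\label{E:E78}
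There is a supercuspidal bad pair in $\E_8$, in both forms of $\E_7$, and in $\PSp_{2n}$ for $n\geq3$.
\end{example}

\begin{proof}
We apply Example \ref{E:roots} with $r=\dim T$. For $\PSp_{2n}$ take the $n$ positive long roots. Then $R=\langle(1,\dots,1)\rangle$.

The $\E_8$ lattice is obtained from eight orthogonal roots by gluing along the extended Hamming code \cite[Chapter 5]{CoS}. So we
can index these roots by the points of $\bF_2^3$ in such a way that $R$ is the space of affine functions $f:\bF_2^3\to\bF_2$.

The roots orthogonal to $\beta_0$ generate a simply connected $\E_7$. Its center is generated by
$\beta_0^\vee(-1)=\prod_{x\neq0}\beta_x^\vee(-1)$. For this group and the seven roots $\beta_x$ ($x\neq0$), the space $R$ consists of
the linear functions. For its adjoint quotient, $R$ consists of all affine functions, restricted to the nonzero points.

Fix $0\neq d\in\bF_2^3$. The linear form $\lambda(f)=f(x)+f(x+d)$ does not depend on $x$, and it is nonzero on $R$ in all three cases.
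Three of the pairs $\{x,x+d\}$ avoid $0$. Choose the partition so that each block contains one of them. Then $\lambda$ kills every
element of $R$ which vanishes on a block. So these elements do not span $R$.
\end{proof}

\begin{example}\label{E:E6}
There is a supercuspidal bad pair in the simply connected group $\E_6$.
\end{example}

\begin{proof}
The group $\E_6$ contains $\SL_3^3/\mu_3$, with $\mu_3$ embedded diagonally. So $T=D^3/\mu_3$, where $D$ is the diagonal torus of
$\SL_3$. Fix a primitive cube root of unity $\zeta$, and identify $Z=\mu_3^3/\mu_3\subset T$ with $\bF_3^3/\langle(1,1,1)\rangle$.
The center of $\E_6$ is generated by $(0,1,2)\in Z$.

Let $c$ be the cyclic permutation of the three entries of $D$. The group
\[V=\{v\in\bF_3^3:v_1+v_2+v_3=0\}\]
embeds in $W$ by $v\mapsto(c^{v_1},c^{v_2},c^{v_3})$. It fixes $Z$. Since $(1,1,1)\in V$, the group $T^V$ is finite.

The involution $\iota(t_1,t_2,t_3)=(t_2^{-1},t_1^{-1},t_3^{-1})$ of $T$ is an isometry of the $\E_6$ lattice, so it lies in
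$W\times\{\pm1\}$. It fixes the center of $\E_6$, hence $\iota\in W$. It normalizes $V$, and acts on it by exchanging $v_1$ and $v_2$.

If $3\mid p(q-1)$, put $\Omega=V$. Otherwise $q\equiv2\pmod3$, and we put $\Omega=V\rtimes\langle\iota\rangle\cong S_3\times\bZ/3$.
This is the Galois group of the compositum of the splitting field of $X^3-\varpi$ and the unramified cubic extension. So in both
cases $\Omega$ is a Galois group over $F$.

Define a homomorphism $z:V\to Z$ by $z(v)=(-v_2,v_1,0)$. It commutes with $\iota$, so $z(v\iota^j)=z(v)$ extends it to a cocycle on
$V\rtimes\langle\iota\rangle$.

A nonzero $v\in V$ has at least two nonzero coordinates, and $t\mapsto c^{\pm1}(t)t^{-1}$ is surjective on $D$. So the elements
$v(t)t^{-1}$ fill out at least two of the factors $D$, and therefore include all of $Z$. Thus the class of $z$ vanishes on the cyclic
subgroups of $V$. This class is killed by $3$ and $V$ is the unique Sylow $3$-subgroup of $\Omega$, so it vanishes on all cyclic
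subgroups of $\Omega$.

Suppose that $z|_V$ is the coboundary of $(t_1,t_2,t_3)$. Then $c(t_i)=\zeta^{a_i}t_i$ for some $a_i\in\bF_3$, and
$z(v)=(a_1v_1,a_2v_2,a_3v_3)$ in $Z$. The scalar product gives a pairing $Z\times V\to\bF_3$, and we obtain
\[v_1v_2'-v_2v_1'=\sum_i a_iv_iv_i'\qquad(v,v'\in V).\]
The left side is a nonzero alternating form on $V$ and the right side is symmetric. This is impossible over $\bF_3$. Now apply Lemma
\ref{L:torus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Proposition \ref{P:positive} shows that (a) implies (b), and (b) clearly implies (c).

Suppose that (a) fails. The group $\hat G_{\der}$ is the direct product of its simple factors, and one of them is $\Spin_N$ ($N\geq7$),
$\F_4$, or the simply connected group of type $E_6$, $E_7$ or $E_8$. By Examples \ref{E:spin}, \ref{E:E78} and \ref{E:E6}, there is a
supercuspidal bad pair in this factor.

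In each of the other factors choose one supercuspidal parameter. To get one, apply Lemma \ref{L:torus}(i) to an unramified extension
whose Frobenius maps to a Coxeter element. Taking products, we obtain two supercuspidal parameters in $\hat G_{\der}\subset\hat G$
which are element-conjugate but not conjugate. By Lemma \ref{L:gamma}, (c) fails.
\end{proof}

Suppose that $F$ has characteristic $0$, that $p$ is odd and good for $G$, and that $G$ has connected center. Consider the supercuspidal
parameters $\phi$ for which $\phi(P_F)$ lies in a maximal torus and $Z_{\hat G}(\phi(I_F))$ is abelian. To each of them Kaletha
\cite[\S5]{Ka} attaches an $L$-packet of supercuspidal representations of $G(F)$. The conjugacy class of $\phi$ can be recovered from
any member of the packet.

\begin{corollary}\label{C2}
Under these assumptions, suppose that condition {\rm(a)} of Theorem \ref{T2} fails. Then $G(F)$ has two disjoint $L$-packets of
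supercuspidal representations whose parameters have the same centralizer and the same twisted $L$-, $\varepsilon$- and
$\gamma$-factors, for every representation of $\hat G$.
\end{corollary}

\begin{proof}
Each extension $E/F$ used in the proof of Theorem \ref{T2} is unramified, or has degree a power of $2$, or has degree $9$ or $18$.
The last case occurs only for $\E_6$, for which $3$ is bad. So $P_E=P_F$. By Lemma \ref{L:torus}, the centralizer of the image of $P_F$
is a maximal torus for both parameters, and the two parameters have the same centralizer. Hence Kaletha's construction applies to both.
Their compositions with any representation of $\hat G$ are isomorphic, so all local factors agree.
\end{proof}

\section{Odd isogenies in type $A$}\label{S:A}

Theorem \ref{T1} does not decide the case where $\hat G_{\der}$ is the quotient of an acceptable group by a nontrivial central subgroup
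of order prime to $p(q-1)$. The converse theorem can fail here too, so the necessary condition in Theorem \ref{T1}(ii) is not
sufficient.

\begin{example}
Let $\ell\geq5$ be a prime with $q\equiv-1\pmod\ell$. Then $\SL_\ell$ does not satisfy the converse theorem over $F$.
\end{example}

\begin{proof}
Let $\chi$ be a character of $F_2^\times/F^\times$ of order $\ell$, and let $\mu$ be an unramified character of $F^\times$ of order
$\ell$. For $k=1,4$ put
\[\phi_k=1\oplus\bigoplus_{x\in\bF_\ell^\times/\pm1}\Ind_{F_2/F}(\chi^x)\otimes\mu^{kx^2}.\]
These representations have dimension $\ell$. Fix a primitive $\ell$-th root of unity $\zeta$.

Let $w\in W_{F_2}$, with $\chi(w)=\zeta^a$ and $\mu(w)=\zeta^b$. The eigenvalues of $\phi_k(w)$ are $\zeta^{ax+kbx^2}$ for
$x\in\bF_\ell$. If $b=0$ they do not depend on $k$. If $b\neq0$, completing the square shows that they are $\zeta^{by^2}$
($y\in\bF_\ell$), up to a common factor. For $w\notin W_{F_2}$ the eigenvalues are $1$ and $\pm\mu(w)^{kx^2}$, and this multiset does
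not depend on $k$. So $\phi_1$ and $\phi_4$ are element-conjugate in $\PGL_\ell$.

If $\phi_4\cong\phi_1\otimes\kappa$ for a character $\kappa$, the one-dimensional constituents show that $\kappa=1$. The constituents
with $x=1$ then give $\mu^4=\mu$, which is false. So the two maps are not conjugate in $\PGL_\ell$.
\end{proof}

\begin{question}
Let $m$ be a divisor of $n$ which is prime to $p(q-1)$. For which $(n,m,q)$ does the split group with dual group $\SL_n/\mu_m$ satisfy
the converse theorem?
\end{question}

\end{document}
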